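\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\G{{\mathbb G}}
\def\S{{\mathbf S}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\env}{\Gamma u}
\newcommand{\Hs}[1]{(\nabla_H^2 #1)^\star}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title[Sharp conditions for horizontal convexity]{Sharp symmetry and structure conditions for horizontal convexity of solutions to sub-elliptic equations}
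\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which symmetry groups force h-convexity of viscosity solutions to concave fully nonlinear elliptic equations in the Heisenberg group $\H^n$. They are exactly the groups whose identity component acts on $\C^n$ in a multiplicity free way. No coercivity is required, and the right invariant part of the result holds in every Carnot group. We also extend the result to a class of non-concave operators. In the first Heisenberg group we characterize all Lipschitz autonomous operators that preserve h-convexity under a finite symmetry group, and all isotropic ones with separated gradient and Hessian terms that do so under rotational symmetry.
\end{abstract}

\subjclass[2020]{35R03, 35D40, 26B25, 22E30}
\keywords{Heisenberg group, h-convex, viscosity solutions, multiplicity free actions}

\maketitle

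\section{Introduction}

This paper concerns horizontal convexity (h-convexity) of viscosity solutions to
\begin{equation}\label{eqn}
F(p,u,\nabla_H u,\Hs{u})=0
\end{equation}
in the whole Heisenberg group $\H^n$ or in a Carnot group. Here $F$ is continuous, and $\nabla_Hu$ and $\Hs{u}$ are the left invariant horizontal gradient and symmetrized Hessian. Our aim is to find out which of the hypotheses used so far for this purpose are really needed.

\subsection{Background and motivation}

In the Euclidean space, convexity of solutions can be obtained from a convexity maximum principle \cite{GGIS}, or by proving that the convex envelope of a supersolution is a supersolution \cite{ALL}. Neither approach needs a symmetry of the equation or concavity of the operator in the gradient.

The sub-Riemannian problem involves two notions of convexity. A continuous function is \emph{h-convex} \cite{DGN,LMS} if it is convex along $t\mapsto p\cdot tv$ for every point $p$ and every horizontal $v$. It is \emph{right invariant h-convex} if it is convex along the curves $t\mapsto tv\cdot p$. Liu, Manfredi and Zhou \cite{LMZ} showed that semilinear parabolic equations in $\H=\H^1$ with a concave gradient term preserve the second property. They deduced the first for solutions known to be even or of separable form. For the related problem of h-convex sets under the horizontal curvature flow, see \cite{KLZZ}.

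Fully nonlinear equations were treated by Liu and Zhou \cite{LZ} by means of the h-convex envelope. Their main result \cite[Theorem 5.7]{LZ} asserts that a solution $u$ of \eqref{eqn} in $\H$ is h-convex under the following hypotheses: $F$ is elliptic, proper and concave in all of its arguments; the equation is invariant under the half turn $(x,y,z)\mapsto(-x,-y,z)$; the comparison principle holds; and $u$ is \emph{coercive}, that is, $u(p)/|p|\to\infty$ as the Euclidean norm $|p|$ tends to infinity. A semilinear version with h-convex source term is \cite[Theorem 1.2]{LZ}. (Statements and numbering refer to the arXiv version. We have not checked whether they were modified in the journal version.)

It turns out that the half turn is not enough, even for the sub-Laplacian $\Delta_H$.

\begin{example}[Failure under the half turn]\label{ex half}
For $0<\delta\le1$ and $p=(x,y,z)\in\H$, let
\[
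f(p)=\tfrac12x^2+\delta^{-1}y^2-xyz+\delta|p|^6 .
\]
This function is coercive and invariant under the half turn. The horizontal Hessian of $|p|^6$ is at least $6|p|^4I$, so
\[
\Hs{f}\geq\begin{pmatrix}1+y^2+6\delta z^4&-z\\-z&2\delta^{-1}-x^2+6\delta x^4\end{pmatrix}
\geq\begin{pmatrix}1+6\delta z^4&-z\\-z&\delta^{-1}\end{pmatrix}\geq0 ,
\]
and $f$ is h-convex. The finite sum $u=\sum_{k\ge0}\Delta_H^kf$ solves $u=\Delta_Hu+f$. By Proposition \ref{prop comparison} it is the only solution of polynomial growth, and it is coercive because $f$ is a subsolution. Since $\Delta_H(xyz)=x^2-y^2$, we have
\[
u=-\tfrac12x^2+(1+\delta^{-1})y^2-xyz+1+2\delta^{-1}+\delta R,\qquad R=\sum_{k\geq0}\Delta_H^k|p|^6 .
\]
For small $\delta$, therefore, $u$ is not convex along the $x$-axis and so is not h-convex.

Moreover, for small $\delta$ the function $f$ is not convex along $t\mapsto(t,0,0)\cdot(0,2,0)=(t,2,t)$. Thus the equation $u=f(p^{-1})$ satisfies all hypotheses of \cite[Theorem 5.7]{LZ}, but its solution is not h-convex.
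\end{example}

Hence \cite[Theorems 1.2 and 5.7]{LZ} do not hold as stated. In the proof of \cite[Theorem 4.11]{LZ}, the reflected points have as barycenter the reflection of the base point, and not the base point itself. The half turn is an automorphism, whereas it is the anti-automorphisms that exchange the two notions of convexity. This leads to the question of which symmetries do suffice.

\subsection{Main results}

We use the following conditions on $F(p,r,\xi,A)$.
\begin{enumerate}
\item[(A1)] $F$ is nonincreasing in the matrix $A$.
\item[(A2)] There is $L>0$ such that, for all $s\geq0$ and all values of the other variables,
\[
F(p,r+s,\xi,A)\geq F(p,r,\xi',A')+s-L(|\xi-\xi'|+|A-A'|).
\]
\item[(A3)] The map $(t,r,\xi,A)\mapsto F(tv\cdot p,r,\xi,A)$ is concave for every $p$ and every horizontal $v$.
\end{enumerate}
Condition (A3) is the two-point case of the concavity assumed in \cite{LZ}. Condition (A2) serves only to verify the comparison principle, which may be assumed instead in any \emph{growth class} (Section \ref{sec:viscosity}). Examples of growth classes are the space of all continuous functions and its subspace $\cP$ of functions of polynomial growth.

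\begin{thm}[Right invariant h-convexity]\label{thm right}
Let $\G$ be a Carnot group, and assume (A1) and (A3). If the comparison principle for \eqref{eqn} holds in a growth class $\cC$, then every solution $u\in\cC$ is right invariant h-convex. If (A2) also holds, then the comparison principle holds in $\cP$.
\end{thm}

Write $\H^n=\C^n\times\R$ with points $p=(w,z)$, and let $J$ be multiplication by $i$. Every $k\in O(2n)$ with $kJ=\pm Jk$ defines an automorphism $k(w,z)=(kw,\pm z)$. A \emph{symmetry group} is a closed group $K$ of such maps. We say that $K$ is \emph{multiplicity free} if no irreducible representation of its identity component $K_0\subset U(n)$ occurs more than once in the holomorphic polynomials $\C[w_1,\dots,w_n]$. Equivalently, $(K_0,\H^n)$ is a Gelfand pair; see \cite{BJLR}. The symmetry condition on $F$ is
\begin{enumerate}
\item[(A4)] $F(kp,r,k\xi,kAk^T)=F(p,r,\xi,A)$ for all $k\in K$.
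\end{enumerate}

\begin{thm}[The exact symmetry condition]\label{thm sym}
For a symmetry group $K$ of $\H^n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is multiplicity free.
\item[(b)] A continuous $K$-invariant function is h-convex if and only if it is right invariant h-convex.
\item[(c)] Whenever $F$ satisfies (A1), (A3), (A4) and the comparison principle holds in a growth class $\cC$, every solution $u\in\cC$ of \eqref{eqn} is h-convex.
\item[(d)] The solution $u\in\cP$ of
\[
u=\alpha\Delta_Hu+H(\nabla_Hu)+f
\]
is h-convex whenever $\alpha>0$, $H$ and $f$ are smooth and $K$-invariant, $H$ is convex and Lipschitz, and $f\in\cP$ is coercive and h-convex.
\end{enumerate}
\end{thm}

For $n=1$, condition (a) says that $K$ contains all rotations about the $z$-axis. So the statement of \cite{LZ} is true for rotational symmetry, without coercivity, and false for every finite group. For $n\geq2$, the group $U(n)$ and its diagonal torus satisfy (a), while the circle of scalar matrices does not.

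We next weaken the concavity. Theorem \ref{thm nonconcave} shows that $F$ need only agree with a concave operator on the matrices with $\lmin(A)=0$, and lie on the appropriate side of it elsewhere. Here $\lmin$ is the least eigenvalue. To see how sharp this is, consider
\begin{equation}\label{resolvent}
u=\vep G(\nabla_Hu,\Hs{u})+f\quad\text{in }\H,
\end{equation}
where $G$ is Lipschitz and nondecreasing in $A$. For $\vep>0$ and $f\in\cP$ there is a unique solution $u_\vep\in\cP$. We say that $G$ \emph{preserves h-convexity under $K$} if $u_\vep$ is h-convex for all $\vep>0$ and all $K$-invariant h-convex $f\in\cP$.

\begin{thm}[The exact structure conditions in $\H$]\label{thm structure}
Let $G$ be as above.
\begin{enumerate}
\item[(i)] Let $K\subset O(2)$ be finite, possibly trivial. Then $G$ preserves h-convexity under $K$ if and only if $G$ is constant on $\{(\xi,A):\lmin(A)=0\}$.
\item[(ii)] Let $G(\xi,A)=H(\xi)+\Phi(A)$, with $H$ and $\Phi$ rotation invariant. Then $G$ preserves h-convexity under $SO(2)$ if and only if $H$ is convex and $t\mapsto\Phi(\diag(0,t))$ is convex on $[0,\infty)$.
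\end{enumerate}
Both conditions remain necessary if only coercive $f$ are admitted.
\end{thm}

A convex $G$ satisfying the condition in (i) is bounded above and hence constant. Thus no nontrivial Lipschitz $G$ of the type considered in \cite{LZ} preserves h-convexity without a continuous symmetry. Part (ii) covers both Pucci operators, one of which violates (A3). It also shows that concavity of $F$ in the gradient is necessary for coercive data, a point left open in \cite[Example 5.12]{LZ}. In Example \ref{ex mcf} we find that the level set equation of horizontal mean curvature flow does not preserve h-convexity of functions, even for convex and rotationally symmetric data.

Let us state what we do not prove. Symmetry groups are classified only in Heisenberg groups. For rotation invariant $G$ that couple $\xi$ and $A$, we have sufficient conditions and necessary conditions, but no characterization. Example \ref{ex mcf} says nothing about h-convexity of the evolving sets studied in \cite{KLZZ}.

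The passage through right invariant h-convexity comes from \cite{LMZ,LZ}, and the use of the envelope from \cite{ALL,LZ}. We do not iterate a convexification operator as in \cite{LZ}. Instead we average two left translates of a supersolution, which needs no coercivity. The difficulty is that doubling of variables produces points that are only close to a horizontal line, with unbounded jets. Lemma \ref{lem move} resolves this using (A3) alone.

Section \ref{sec:prep} collects preliminaries. Theorems \ref{thm right}, \ref{thm sym} and \ref{thm structure} are proved in Sections \ref{sec:right}, \ref{sec:sym} and \ref{sec:structure}, respectively.

\section{Preparations}\label{sec:prep}

\subsection{Carnot groups and the Heisenberg group}

We identify a Carnot group $\G$ with $\R^d$ by exponential coordinates, and its horizontal layer with $\R^m$. For a fixed $v\in\R^m$, set $X_v\varphi(p)=\frac{d}{dt}\varphi(p\cdot tv)|_{t=0}$. Then $\nabla_H\varphi\in\R^m$ and the symmetric matrix $\Hs{\varphi}$ are defined by
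\[
\la\nabla_H\varphi,v\ra=X_v\varphi,\qquad \la\Hs{\varphi}v,v\ra=X_v^2\varphi ,
\]
and $\Delta_H\varphi=\tr\Hs{\varphi}$. By \cite[Lemma 1.40]{FS}, there is an integer $\ell$ such that, for every $t>0$,
\begin{equation}\label{chow}
\{h_\ell\cdots h_1:\ h_i\in\R^m,\ |h_i|\leq t\}\ \text{ is a neighborhood of }0 .
\end{equation}

Given $L>0$ and a function $g$ of polynomial growth, there is a polynomial $\psi\geq1$ with
\begin{equation}\label{weight}
L\big(|\nabla_H\psi|+|\Hs{\psi}|\big)\leq\psi/2,\qquad g(p)/\psi(p)\to0\ \text{ as }|p|\to\infty .
\end{equation}
Indeed, take a polynomial that is positive away from $0$ and homogeneous of large degree under the dilations of $\G$. Its horizontal derivatives have lower degree, so it suffices to add a large constant.

In $\H^n$ the product is $(w,z)\cdot(w',z')=(w+w',z+z'+\frac12\la Jw,w'\ra)$, where $\la\cdot,\cdot\ra$ is the real inner product. With $Z=\partial_z$, we have
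\[
X_v=\la v,\nabla_w\ra+\tfrac12\la Jw,v\ra Z,\qquad [X_v,X_\zeta]=\la Jv,\zeta\ra Z .
\]
It follows that
\begin{equation}\label{commute}
X_v\nabla_Hu=\Hs{u}v+\tfrac12(Zu)Jv,\qquad X_v^2X_\zeta=X_\zeta X_v^2+2\la Jv,\zeta\ra X_vZ .
\end{equation}
For $n=1$ and $u=U(|w|,z)$, we get at the point $(x,0,z)$ with $x>0$
\begin{equation}\label{radial}
\nabla_Hu=\left(U_x,\tfrac x2U_z\right),\qquad
\Hs{u}=\begin{pmatrix}U_{xx}&\frac x2U_{xz}\\[2pt] \frac x2U_{xz}&\frac1xU_x+\frac{x^2}4U_{zz}\end{pmatrix}.
\end{equation}

\subsection{Viscosity solutions}\label{sec:viscosity}

We use the usual definitions \cite{CIL}. For $\varphi\in C^2$, we write $F[\varphi](p)$ for the left side of \eqref{eqn} evaluated at $\varphi$, and similarly $G[\varphi]$. A function $\varphi\in C^2$ \emph{touches} $u$ from above (below) at $p$ if $u-\varphi$ has a local maximum (minimum) equal to $0$ at $p$.

A \emph{growth class} is a linear space $\cC\subset C(\G)$ that is invariant under left translations, and under $K$ when a symmetry group is present, and that contains every continuous $v$ with $|v|\leq|u|$ for some $u\in\cC$. The \emph{comparison principle holds in $\cC$} if $u\leq v$ for every subsolution $u\in\cC$ and every supersolution $v\in\cC$.

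We call $(\nabla_H\varphi(p),\Hs{\varphi}(p))$ a \emph{lower jet} of $u$ at $p$ if $(\nabla\varphi(p),\nabla^2\varphi(p))$ belongs to the closed Euclidean subjet $\ol J^{2,-}u(p)$. By continuity of $F$, a supersolution satisfies $F\geq0$ at each lower jet. The next lemma uses the right invariant penalization familiar from \cite{LMZ,Wa}.

\begin{lem}[Jets of a sum]\label{lem jets}
Let $u_1,u_2$ be lower semicontinuous, let $\varphi\in C^2$, and let $u_1+u_2-\varphi$ have a local minimum at $p_0$. Then there are $p_j,q_j\to p_0$, lower jets $(\xi_j,A_j)$ of $u_1$ at $p_j$, and lower jets $(\eta_j,B_j)$ of $u_2$ at $q_j$, such that $u_1(p_j)\to u_1(p_0)$, $u_2(q_j)\to u_2(p_0)$ and
\[
\xi_j+\eta_j\to\nabla_H\varphi(p_0),\qquad A_j+B_j\geq\Hs{\varphi}(p_0)-o(1)I .
\]
\end{lem}

\begin{proof}
Subtracting $|p-p_0|^4$ from $\varphi$, we may assume that the minimum is strict. Put $\Psi_j(p,q)=\varphi(p)-j|p\cdot q^{-1}|^2$. For large $j$, the function $u_1(p)+u_2(q)-\Psi_j(p,q)$ has a local minimum at a point $(p_j,q_j)\to(p_0,p_0)$, and the values of $u_1,u_2$ converge as stated. The theorem on sums \cite[Theorem 3.2]{CIL}, with its parameter chosen small depending on $j$, gives
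\[
(\nabla_p\Psi_j,Q_1)\in\ol J^{2,-}u_1(p_j),\quad(\nabla_q\Psi_j,Q_2)\in\ol J^{2,-}u_2(q_j),\quad \diag(Q_1,Q_2)\geq\nabla^2\Psi_j-j^{-1}I .
\]
Let $(\xi_j,A_j)$ and $(\eta_j,B_j)$ be the corresponding lower jets. The penalty is constant along the curve $c(t)=(p_j\cdot tv,q_j\cdot tv)$. Differentiating $\Psi_j\circ c$ at $t=0$, we obtain $\la\xi_j+\eta_j,v\ra=X_v\varphi(p_j)$ and
\[
\la(A_j+B_j)v,v\ra=\la\diag(Q_1,Q_2)c',c'\ra+\la\nabla\Psi_j,c''\ra\geq X_v^2\varphi(p_j)-j^{-1}|c'|^2 .
\]
Since $|c'(0)|\leq C|v|$, the lemma follows.
\end{proof}

\subsection{Horizontal convexity}

We need two known facts about functions on $\H^n$. First, a continuous $u$ is h-convex if and only if $\Hs{\varphi}(p)\geq0$ whenever $\varphi$ touches $u$ from above at $p$ \cite{LMS,JLMS}. Second, a locally bounded function that is convex along all horizontal lines is continuous \cite{BR}. The inversion $p\mapsto p^{-1}$ exchanges the two notions of convexity, so the second fact also has a right invariant version.

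H-convexity is a local property and is preserved by maxima. Convex functions on $\R^{2n+1}$ are h-convex, since horizontal lines are straight. If $u$ is continuous and has an h-convex minorant, its \emph{h-convex envelope} $\env$ \cite{LZ} is the supremum of all such minorants. It is continuous and h-convex.

Finally, let $u$ be smooth and h-convex near $p$, with $\Hs{u}(p)v=0$. Then $X_v^2u$ has a minimum at $p$, and \eqref{commute} gives
\begin{equation}\label{key}
X_v^2X_\zeta u(p)=2\la Jv,\zeta\ra X_vZu(p)\quad\text{for all }\zeta\in\R^{2n}.
\end{equation}

\section{Right invariant h-convexity in Carnot groups}\label{sec:right}

\subsection{Averages of supersolutions}

Our first lemma says that the base point can be moved in any direction at a cost independent of the jet, provided that the jet is slightly shrunk. Scaling a supersolution by a factor close to $1$ is a classical device for convex Hamiltonians; here we combine it with \eqref{chow}. We write $\mathbf j=(r,\xi,A)$.

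\begin{lem}[Moving the base point]\label{lem move}
Assume (A3), and let $E\subset\G$ be compact. There is $C\geq0$ with the following property. For each $\theta\in(0,1)$ there is $\delta>0$ such that
\[
F(q,\theta\mathbf j)\geq\theta F(p,\mathbf j)-C(1-\theta)
\]
for all $\mathbf j$ and all $p,q\in E$ with $|p-q|\leq\delta$.
\end{lem}

\begin{proof}
Let $C$ be the maximum of $|F(\cdot,0)|$ over the points $h_\ell\cdots h_1\cdot p$ with $p\in E$ and $h_i\in\R^m$, $|h_i|\leq1$. Put $t=1-\theta^{1/\ell}$. If $\delta$ is small, then by \eqref{chow} we can write $q=h_\ell\cdots h_1\cdot p$ with $|h_i|\leq t$. Let $p_0=p$ and $p_i=h_i\cdot p_{i-1}$. Applying (A3) along $s\mapsto(sh_i/t)\cdot p_{i-1}$, with endpoints $s=0$ and $s=1$, we get for every $\mathbf j$
\[
F(p_i,(1-t)\mathbf j)\geq(1-t)F(p_{i-1},\mathbf j)+tF((h_i/t)\cdot p_{i-1},0).
\]
Hence $F(p_i,(1-t)\mathbf j)+C\geq(1-t)(F(p_{i-1},\mathbf j)+C)$. After $\ell$ steps we arrive at $F(q,\theta\mathbf j)+C\geq\theta(F(p,\mathbf j)+C)$.
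\end{proof}

\begin{prop}[Supersolution preserving by averaging]\label{prop average}
Assume (A1) and (A3). Let $v_1,v_2$ be continuous supersolutions of \eqref{eqn} in $\G$, and let $h$ be horizontal. Then
\[
v(p)=\tfrac12\big(v_1(h\cdot p)+v_2(h^{-1}\cdot p)\big)
\]
is a supersolution.
\end{prop}

\begin{proof}
Let $\varphi$ touch $v$ from below at $p_0$. Apply Lemma \ref{lem jets} to $u_1(p)=v_1(h\cdot p)$, $u_2(p)=v_2(h^{-1}\cdot p)$ and $2\varphi$. Set $\mathbf j_j=(u_1(p_j),\xi_j,A_j)$ and $\mathbf j_j'=(u_2(q_j),\eta_j,B_j)$. Horizontal derivatives commute with left translations, so
\[
F(h\cdot p_j,\mathbf j_j)\geq0,\qquad F(h^{-1}\cdot q_j,\mathbf j'_j)\geq0 .
\]
Fix $\theta\in(0,1)$. By Lemma \ref{lem move}, for large $j$ both $F(h\cdot p_0,\theta\mathbf j_j)$ and $F(h^{-1}\cdot p_0,\theta\mathbf j'_j)$ are at least $-C(1-\theta)$, with $C$ independent of $\theta$. Now (A3) yields
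\[
F\big(p_0,\theta(\mathbf j_j+\mathbf j_j')/2\big)\geq-C(1-\theta).
\]
By (A1), we may replace $(A_j+B_j)/2$ here by the smaller matrix $\Hs{\varphi}(p_0)-o(1)I$. Letting $j\to\infty$ and then $\theta\to1$, we obtain $F[\varphi](p_0)\geq0$.
\end{proof}

\subsection{The comparison principle}

Comparison principles for related classes of equations are given in \cite{Wa,LMZ}. Under (A3), no modulus of continuity in $p$ has to be assumed.

\begin{prop}[Comparison]\label{prop comparison}
Assume (A1) and (A2). Assume also that either (A3) holds or $F=r-G(\xi,A)-f(p)$. If $u$ is an upper semicontinuous subsolution and $v$ a lower semicontinuous supersolution, both of polynomial growth, then $u\leq v$ in $\G$.
\end{prop}

\begin{proof}
Take $\psi$ as in \eqref{weight} with $g=|u|+|v|$. Suppose that $u-v-\delta\psi$ is positive somewhere, for some $\delta>0$. For $\theta\leq1$ close to $1$, the function $u-\theta v-\delta\psi$ has a positive maximum at a point $\hat p$, which stays in a compact set independent of $\theta$. Apply Lemma \ref{lem jets} to $-u$, $\theta v$ and $-\delta\psi$. We get $p_j,q_j\to\hat p$ and
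\[
F(p_j,u(p_j),\xi_j,A_j)\leq0\leq F(q_j,v(q_j),\eta_j,B_j),
\]
where $u(p_j)-\theta v(q_j)>\delta\psi(\hat p)$ for large $j$, and
\[
\xi_j=\theta\eta_j+\delta\nabla_H\psi(\hat p)+o(1),\qquad A_j\leq\theta B_j+\delta\Hs{\psi}(\hat p)+o(1)I .
\]
By (A1), (A2) and \eqref{weight},
\[
0\geq F(p_j,\theta v(q_j),\theta\eta_j,\theta B_j)+\delta/2-o(1).
\]
Under (A3) we take $\theta<1$. The first term on the right is then at least $-C(1-\theta)$ for large $j$, by Lemma \ref{lem move}. This is a contradiction when $\theta$ is close to $1$. In the other case we take $\theta=1$. The first term is then at least $f(q_j)-f(p_j)=o(1)$, which is again a contradiction.
\end{proof}

For a Lipschitz $G$ and $f\in\cP$, the functions $\pm C\psi$ are super- and subsolutions of \eqref{resolvent} when $\psi$ is chosen by \eqref{weight} and $C$ is large. One choice works for all $\vep$ in a bounded interval. Perron's method \cite[Section 4]{CIL} therefore gives the unique solution $u_\vep\in\cP$, and $|u_\vep|\leq C\psi$.

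\begin{proof}[Proof of Theorem \ref{thm right}]
Let $h$ be horizontal. By Proposition \ref{prop average}, the function $\frac12(u(h\cdot p)+u(h^{-1}\cdot p))$ is a supersolution, and it belongs to $\cC$. By comparison it is at least $u(p)$. Since $u$ is continuous, it is right invariant h-convex. The last assertion is contained in Proposition \ref{prop comparison}.
\end{proof}

\begin{rmk}
The comparison principle cannot simply be dropped. In $\H$, the function $u=(x-y^2)^2/4$ solves $u-(X_{e_1}u)^2=0$. This equation satisfies (A1) and (A3), but $u$ is not right invariant h-convex.
\end{rmk}

\section{The symmetry condition}\label{sec:sym}

\subsection{Multiplicity free groups}

We quote the following from \cite[Abstract and Introduction]{Kn}, applied to the complexification of $K_0$. \emph{A connected closed subgroup $K_0\subset U(n)$ is multiplicity free if and only if the Poisson bracket
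\[
\{P,Q\}=\la J\nabla P,\nabla Q\ra
\]
vanishes identically for all $K_0$-invariant real polynomials $P,Q$ on $\R^{2n}$.} Part (i) of the next lemma is also known; see \cite{AP}. We include the short proof.

\begin{lem}[A dichotomy]\label{lem dichotomy}
Let $K$ be a symmetry group.
\begin{enumerate}
\item[(i)] If $K$ is multiplicity free, there is an antiunitary map $\sigma$ of $\C^n$ with $\sigma w\in K_0w$ for all $w$.
\item[(ii)] Otherwise, there are $K$-invariant real polynomials $P,Q$ on $\R^{2n}$ with $\{P,Q\}\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\vartheta$ be a Chevalley automorphism of $K_0$, which acts by inversion on a maximal torus. Every character $\chi$ of $K_0$ satisfies $\chi\circ\vartheta=\ol\chi$. In particular, there is an antiunitary $\sigma$ with $\sigma k=\vartheta(k)\sigma$ for all $k\in K_0$.

The map $P\mapsto P^\sigma=\ol{P\circ\sigma}$ on $\C[w_1,\dots,w_n]$ is antiunitary for the Gaussian inner product, and $k\cdot P^\sigma=(\vartheta(k)\cdot P)^\sigma$. It sends an irreducible submodule $M$ with character $\chi$ to a submodule with character $\ol{\chi\circ\vartheta}=\chi$. By multiplicity freeness, this submodule is $M$. Hence $q_M=\sum_i|P_i|^2$, where $\{P_i\}$ is an orthonormal basis of $M$, satisfies $q_M\circ\sigma=q_M$. By Schur's lemma, the $q_M$ span the $K_0$-invariant polynomials on $\R^{2n}$. These polynomials separate the orbits, and (i) follows.

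(ii) The quoted result gives $K_0$-invariant $P,Q$ with $\{P,Q\}\not\equiv0$. Now $P$ is a root of $\prod_{k\in K/K_0}(t-P\circ k)$, whose coefficients are $K$-invariant. Take a nontrivial relation $\sum c_iP^i=0$ of least degree with $K$-invariant polynomials $c_i$. Then
\[
\Big(\sum ic_iP^{i-1}\Big)\nabla P=-\sum P^i\nabla c_i ,
\]
and the factor on the left is a nonzero polynomial. So at a generic point, $\nabla P$ is a linear combination of gradients of $K$-invariant polynomials. The same holds for $\nabla Q$. Hence some pair of $K$-invariant polynomials has a nonzero bracket.
\end{proof}

\subsection{Sufficiency}

We prove (a)$\Rightarrow$(b)$\Leftrightarrow$(c) and (b)$\Rightarrow$(d) in Theorem \ref{thm sym}.

Assume (a), and put $\tau(w,z)=(\sigma w,z)$. Since $\la J\sigma w,\sigma w'\ra=-\la Jw,w'\ra$, we have $\tau(p\cdot q)=\tau(q)\cdot\tau(p)$. A $K$-invariant function $u$ satisfies $u\circ\tau=u$, and so
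\[
u(p\cdot tv)=u(t\sigma v\cdot\tau(p)).
\]
This proves (b).

Assume (b), and let $u$ be as in (c). By (A4), $u\circ k$ is a solution for every $k\in K$. By comparison, $u$ is $K$-invariant. It is right invariant h-convex by Theorem \ref{thm right}, hence h-convex. This proves (c). In the situation of (d), the function $f$ is right invariant h-convex by (b). So the operator $r-\alpha\tr A-H(\xi)-f(p)$ satisfies (A1)--(A4), and (d) follows from (c) and Proposition \ref{prop comparison}.

Assume (c). Taking $F=r-f(p)$, we see that every $K$-invariant, right invariant h-convex $f$ is h-convex. The converse follows by inversion, which commutes with $K$. This proves (b).

\subsection{Necessity}

It remains to prove (d)$\Rightarrow$(a). Suppose that $K$ is not multiplicity free. We construct the solution first and then read off $f$.

\smallskip
\emph{Step 1: the Hamiltonian.} Take $P,Q$ from Lemma \ref{lem dichotomy} and a point $w_0$ with $\{P,Q\}(w_0)\neq0$. Let $\rho\in C_c^\infty(\R^{2n})$ be radial and equal to $1$ near $w_0$. For a suitable small $c$, the $K$-invariant function
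\[
H(\xi)=\sqrt{1+|\xi|^2}+c\rho(\xi)Q(\xi)
\]
is convex, has bounded first and second derivatives, and satisfies $\{P,H\}(w_0)\neq0$. Define the $K$-invariant functions
\[
s(p)=P(w)+\tfrac12z^2+c_0,\qquad
\kappa(p)=z\la J\nabla_Hs,\nabla H(w)\ra=z\{P,H\}(w)-\tfrac12z^2\la w,\nabla H(w)\ra .
\]
Then $\kappa(p_0)>0$ at $p_0=(w_0,z_0)$ for a small $z_0$ of the appropriate sign. Choose $c_0$ so that $s(p_0)=0$. Fix a $K$-invariant $\chi\in C_c^\infty(\{\kappa>0\})$ with $\chi(p_0)=1$. Note that $\nabla_Hs\neq0$ on $\supp\chi$.

\smallskip
\emph{Step 2: a function on the boundary of the h-convex cone.} For $\delta>0$ and $0\leq t\leq T=2|\nabla_Hs(p_0)|^{-2}$, let
\[
u^t=\tfrac12|w|^2+t\delta^2\chi\cos(s/\delta),\qquad a=t\chi\cos(s/\delta).
\]
As $\delta\to0$, uniformly in $t$ and on $\supp\chi$,
\begin{equation}\label{asymp}
\begin{aligned}
\nabla_Hu^t&=w+O(\delta),&\quad \Hs{u^t}&=I-a\nabla_Hs\otimes\nabla_Hs+O(\delta),\\
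Zu^t&=O(\delta),&\quad \nabla_HZu^t&=-az\nabla_Hs+O(\delta).
\end{aligned}
\end{equation}
The function $u^0$ is h-convex. For small $\delta$, the function $u^T$ is not, because its horizontal Hessian at $p_0$ has an eigenvalue $-1+O(\delta)$. Let $t_*<T$ be the largest $t$ for which $u^t$ is h-convex, and put $u=u^{t_*}$. Consider the compact set
\[
\Sigma=\{(p,v):\ p\in\supp\chi,\ |v|=1,\ X_v^2u(p)=0\}.
\]

Let $(p,v)\in\Sigma$. Then $\Hs{u}(p)v=0$. By \eqref{asymp}, with $\mu=a\la\nabla_Hs,v\ra$,
\[
v=\mu\nabla_Hs+O(\delta),\qquad\mu^2|\nabla_Hs|^2=1+O(\delta),\qquad X_vZu=-\mu z+O(\delta).
\]
By \eqref{commute}, also $X_v\nabla_Hu=O(\delta)$ at $p$. Apply the chain rule and \eqref{key} with $\zeta=\nabla H(\nabla_Hu(p))$. At $p$ we get
\[
\begin{aligned}
X_v^2\big(H(\nabla_Hu)\big)&=\la\nabla^2H\,X_v\nabla_Hu,X_v\nabla_Hu\ra+2\la Jv,\zeta\ra X_vZu\\
&=-2\mu^2\kappa+O(\delta)=-2\kappa|\nabla_Hs|^{-2}+O(\delta).
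\end{aligned}
\]
We fix $\delta$ so small that this is negative on $\Sigma$.

\smallskip
\emph{Step 3: the source term.} Let $G(\xi,A)=H(\xi)+\beta\tr A$, with $\beta>0$ so small that $X_v^2G[u]<0$ on $\Sigma$. Since $X_v^2u\geq0$, compactness gives, for small $\vep>0$,
\[
X_v^2(u-\vep G[u])>0\quad\text{on $\supp\chi$, for all }|v|=1 .
\]
Fix such an $\vep$ for which $\frac12|w|^2-\vep H(w)$ is also convex. Take $t$ slightly larger than $t_*$, and put $f=u^t-\vep G[u^t]$. The strict inequality above persists for $f$. Outside $\supp\chi$ we have $f=\frac12|w|^2-\vep H(w)-2n\beta\vep$. Hence $f$ is smooth, $K$-invariant, bounded below and h-convex. The corresponding solution $u^t$ of $u=\vep G[u]+f$ is not h-convex.

Finally, replace $f$ by the coercive function $f+\eta|p|^2$ with $\eta>0$. By comparison, the new solution lies between $u^t$ and $u^t+\eta\psi$, where $\psi\geq2|p|^2$ is chosen by \eqref{weight}. So it is not h-convex for small $\eta$. Thus (d) fails, and Theorem \ref{thm sym} is proved. \qed

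\smallskip
The solution just obtained is itself coercive, since it is at least $f+\eta|p|^2+\vep\inf H$.

\section{The structure of the operator}\label{sec:structure}

\subsection{Non-concave operators}

Structure conditions that are tested only on degenerate Hessians are familiar in the Euclidean theory; see \cite{BG}. We obtain one in $\H^n$ from the h-convex envelope and an obstacle problem.

\begin{thm}[H-convexity without concavity]\label{thm nonconcave}
Let $K$ be multiplicity free. Let $F$ satisfy (A1), (A4) and the comparison principle in a growth class $\cC$. Suppose that a continuous operator $\hat F$ satisfies (A1), (A3), (A4) and
\begin{equation}\label{sandwich}
F\leq\hat F\ \text{ where }\lmin(A)\geq0,\qquad F\geq\hat F\ \text{ where }\lmin(A)\leq0 .
\end{equation}
Let $u\in\cC$ solve \eqref{eqn}. If $u_-\leq u\leq u_+$, where $u_\pm\in\cC$, $u_-$ is h-convex and $u_+$ is a supersolution of $\hat F=0$, then $u$ is h-convex.
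\end{thm}

\begin{proof}
By comparison, $u$ is $K$-invariant. Hence so is $\env\in\cC$, and $\env$ is right invariant h-convex by Theorem \ref{thm sym}(b). Let $\mathcal S$ be the set of continuous supersolutions $v$ of $\hat F=0$ with $v\geq\env$, and put $W=\inf_{v\in\mathcal S}v$. Then $\env\leq W\leq u_+$, and $W$ is $K$-invariant.

\smallskip
\emph{Step 1: $W$ is h-convex.} Let $v_1,v_2\in\mathcal S$ and let $h$ be horizontal. The function $\frac12(v_1(h\cdot p)+v_2(h^{-1}\cdot p))$ belongs to $\mathcal S$, by Proposition \ref{prop average} and the right invariant h-convexity of $\env$. Taking infima, we get
\[
2W(p)\leq W(h\cdot p)+W(h^{-1}\cdot p).
\]
Being locally bounded, $W$ is therefore continuous and right invariant h-convex. By Theorem \ref{thm sym}(b) it is h-convex. Also $W\in\cC$. As a continuous infimum of supersolutions, $W$ belongs to $\mathcal S$.

\smallskip
\emph{Step 2: $W=\env$.} Let $\varphi$ touch $W$ from above at a point $p_0$ with $W(p_0)>\env(p_0)$. Suppose that $\hat F[\varphi](p_0)>0$. In a small ball about $p_0$, and for small $\delta>0$, the function $\varphi+|p-p_0|^4-\delta$ is a classical supersolution. It lies above $\env$, and it exceeds $W$ near the boundary. Taking its minimum with $W$ in the ball, we get an element of $\mathcal S$ that is smaller than $W$ at $p_0$. This is impossible, so $\hat F[\varphi](p_0)\leq0$. By Step 1, $\Hs{\varphi}(p_0)\geq0$, and \eqref{sandwich} gives $F[\varphi](p_0)\leq0$.

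Thus $W$ is a subsolution of \eqref{eqn} in the open set $\{W>u\}$, and $\max\{W,u\}$ is a subsolution in $\H^n$. By comparison, $W\leq u$. Since $W$ is h-convex, $W=\env$. In particular, $\env$ is a supersolution of $\hat F=0$.

\smallskip
\emph{Step 3: $\env$ is a supersolution of \eqref{eqn}.} Let $\varphi$ touch $\env$ from below at $p_0$. If $\env(p_0)=u(p_0)$, then $\varphi$ also touches $u$ from below, and $F[\varphi](p_0)\geq0$. If $\env(p_0)<u(p_0)$, then $\Hs{\varphi}(p_0)$ is not positive definite. Otherwise, replacing $\env$ near $p_0$ by $\max\{\env,\varphi-|p-p_0|^4+\delta\}$ would give a larger h-convex minorant of $u$. So $F[\varphi](p_0)\geq\hat F[\varphi](p_0)\geq0$, by \eqref{sandwich} and Step 2.

By comparison, $u\leq\env$. Hence $u=\env$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm structure}]
(i) Let $G=c$ on $\{\lmin(A)=0\}$. By monotonicity, $G\geq c$ where $\lmin(A)\geq0$, and $G\leq c$ where $\lmin(A)\leq0$. If $f$ is h-convex, then $f+\vep c$ is a subsolution, so $u_\vep\geq f+\vep c$. Suppose that $\varphi$ touches $u_\vep$ from above at $p$ and that $\Hs{\varphi}(p)$ has a negative eigenvalue. The equation gives $u_\vep(p)\leq f(p)+\vep c$. Then $\varphi-\vep c$ touches $f$ from above at $p$, which contradicts the h-convexity of $f$.

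(ii) The function $g(t)=\Phi(\diag(0,t))$ is convex and nondecreasing on $[0,\infty)$. So
\[
\hat G(\xi,A)=H(\xi)+g(\max\{\lmax(A),0\})
\]
is convex, Lipschitz, rotation invariant and nondecreasing in $A$. By monotonicity and rotation invariance of $\Phi$, we have $G\geq\hat G$ where $\lmin(A)\geq0$, and $G\leq\hat G$ where $\lmin(A)\leq0$. A rotationally symmetric h-convex $f$ is right invariant h-convex. Therefore $F=r-\vep G-f$ and $\hat F=r-\vep\hat G-f$ satisfy the hypotheses of Theorem \ref{thm nonconcave} with $\cC=\cP$. We take $u_+=C\psi$ with $C$ large, and $u_-=f+\vep G(0,0)$. The latter is a subsolution, and so lies below $u_\vep$, because $H$ attains its minimum at $0$.
\end{proof}

\subsection{Necessary conditions}

From now on $n=1$ and $G$ is as in \eqref{resolvent}.

\begin{lem}[First variation]\label{lem test}
Let $f\in\cP$ be smooth in an open set $\Omega$, and suppose that $u_\vep$ is h-convex for all $\vep>0$.
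\begin{enumerate}
\item[(i)] If $f$ is affine on a horizontal segment in $\Omega$, then $G[f]$ is convex on that segment.
\item[(ii)] Let $v:\Omega\to\R^2$ be continuous, with $\Hs{f}v=0$ in $\Omega$. Then $g=G[f]$ satisfies $\la\Hs{g}v,v\ra\geq0$ in $\Omega$, in the sense of viscosity subsolutions.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g_\vep=(u_\vep-f)/\vep$. Both conclusions hold with $g_\vep$ in place of $G[f]$, since $u_\vep$ is h-convex, and both are stable under locally uniform limits. So it suffices to show that $g_\vep\to G[f]$ locally uniformly in $\Omega$ as $\vep\to0$.

We have $|u_\vep|\leq C\psi$ for $\vep\leq1$. The half-relaxed limits of $u_\vep$ are a subsolution and a supersolution of $u=f$ \cite[Section 6]{CIL}. Hence $u_\vep\to f$ locally uniformly. Take Euclidean balls $B'\Subset B\Subset\Omega$ and a smooth $\omega\geq0$ with $\omega=0$ on $B'$ and $\omega=1$ on $\partial B$. Let $c>0$. For small $\vep$, the maximum of $u_\vep-f-c\omega$ over $\ol B$ is attained in $B$. The equation at that point gives
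\[
g_\vep\leq\max_{\ol B}G[f+c\omega]\quad\text{in }B' .
\]
Likewise $g_\vep\geq\min_{\ol B}G[f-c\omega]$ in $B'$. Since $c$ and $B$ can be taken arbitrarily small, the convergence follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm structure}(ii)]
Let $R>0$. The function $f=z+(|p|-R)_+^2$ is convex, coercive and rotationally symmetric. It vanishes on the segment $\{(x,0,0):|x|<R\}$, where $G[f]=H(0,x/2)+\Phi(0)$. By Lemma \ref{lem test}(i), $H$ is convex along a line through the origin. Being radial, it is convex.

Next, for $a\in\R$ and $b>0$, let
\begin{equation}\label{fab}
f(p)=az+\inf_{t>|w|}\Big(bt+\frac{2z^2}{t}\Big)+(|p|-R)_+^2 .
\end{equation}
This function is coercive and rotationally symmetric. It is convex, since the middle term is a partial infimum of a convex function over a convex set. Near the segment $\{(x,0,0):0<x<R\}$, it equals $az+b|w|+2z^2/|w|$. On this segment $f$ is affine and, by \eqref{radial},
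\begin{equation}\label{fab jets}
\nabla_Hf=(b,ax/2),\qquad\Hs{f}=\diag(0,x+b/x).
\end{equation}
Taking $a=0$ in Lemma \ref{lem test}(i), we find that $x\mapsto\Phi(\diag(0,x+b/x))$ is convex on $(0,R)$. It remains to let $b\to0$ and $R\to\infty$.
\end{proof}

For a finite group $K\subset O(2)$, let $E_K$ be the set of vectors in $\R^2$ fixed by some $k\neq I$ in $K$. It is closed and has measure zero. The next lemma shows that a finite symmetry imposes almost no local restriction.

\begin{lem}[Symmetric extension]\label{lem extend}
Let $K$ be finite. Let $f$ be smooth and h-convex near $q$, and suppose that
\[
w_0:=\big(I+\tfrac12Zf(q)J\big)^{-1}\nabla_Hf(q)\notin E_K .
\]
Then a left translate of the germ of $f$ at $q$ extends to a coercive, $K$-invariant, h-convex function in $\cP$.
\end{lem}

\begin{proof}
After a left translation we may assume that $q=(w_0,0)$. Then $\nabla_wf(q)=w_0$. Fix $\eta>0$ with $2\eta\leq|kw_0-w_0|$ for all $k\neq I$ in $K$. For small $\rho>0$, the convex function
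\[
\beta(p)=f(q)+\la\nabla f(q),p-q\ra+\eta|p-q|-\eta\rho/2
\]
exceeds $f$ on the sphere $|p-q|=\rho$. Let $f_1=\max\{f,\beta\}$ inside this sphere and $f_1=\beta$ outside. Then $f_1$ is h-convex and equals $f$ near $q$. For $k\neq I$, the point $kq$ is outside the sphere if $\rho$ is small, and
\[
f_1(kq)=f(q)-\tfrac12|kw_0-w_0|^2+\eta|kw_0-w_0|-\eta\rho/2<f(q).
\]
Hence $\max_{k\in K}f_1(kp)+(|p|-|q|-1)_+^2$ is the required extension.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm structure}(i)]
Assume that $G$ preserves h-convexity for coercive $K$-invariant data. The operator $G[\cdot]$ commutes with left translations. So the conclusions of Lemma \ref{lem test} hold near $q$ for every $f$ and $q$ as in Lemma \ref{lem extend}.

\smallskip
\emph{Step 1: dependence on $A$.} Let $f_0=y^2-xyz+x^2z^2$. Then
\[
\Hs{f_0}=\begin{pmatrix}y^2+2z^2-4xyz+\frac12x^2y^2&\ -z+2x^2z-\frac12x^3y\\[2pt]-z+2x^2z-\frac12x^3y&\mu(x)\end{pmatrix},\qquad\mu(x)=2-x^2+\tfrac12x^4 .
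\]
The determinant is a quadratic form in $(y,z)$, and it equals $2y^2+3z^2$ when $x=0$. Hence $f_0$ is h-convex in a slab $|x|<x_0$ with $0<x_0<1$.

Let $\xi\notin E_K$, $t>0$ and $f=\la\xi,w\ra+tf_0$. On the $x$-axis, $f$ is affine, $\nabla_Hf=\xi$ and $Zf=0$. Therefore
\[
x\mapsto G\big(\xi,\diag(0,t\mu(x))\big)
\]
is convex on $(-x_0,x_0)$. It has a maximum at $x=0$, so it is constant. Since $t$ is arbitrary, $G(\xi,\diag(0,\lambda))$ does not depend on $\lambda>0$. Rotating $f_0$ and using the continuity of $G$, we conclude that
\[
G(\xi,A)=G(\xi,0)=:H(\xi)\quad\text{for all $\xi$ and all $A$ with }\lmin(A)=0 .
\]

\smallskip
\emph{Step 2: dependence on $\xi$.} We use the gauge $N=(|w|^4+16z^2)^{1/4}$, whose h-convexity is well known \cite{DGN}. At $(x,0,z)$ with $x>0$, formula \eqref{radial} gives
\[
\Hs{N}=3x^2N^{-7}(-4z,x^2)\otimes(-4z,x^2).
\]
The kernel is spanned by $v=\nabla_HN/|\nabla_HN|=N^{-2}(x^2,4z)$, and $\la\nabla_HZN,v\ra=-8xzN^{-5}$. By rotation, we obtain away from the $z$-axis a continuous unit field $v$ with
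\[
\lmin(\Hs{N})=0,\qquad\Hs{N}v=0,\qquad\la\nabla_HZN,v\ra=-8|w|zN^{-5}.
\]

Suppose that $H$ is differentiable at some $\xi\notin E_K$, with $\zeta=\nabla H(\xi)\neq0$. Rotating the point $(1,0,1)$ about the $z$-axis, we find $q$ such that
\begin{equation}\label{choice}
\la Jv(q),\zeta\ra\,\la\nabla_HZN(q),v(q)\ra<0 .
\end{equation}
Fix a small ball $B$ about $q$. For small $t>0$, the function $f=\la\xi,w\ra+tN$ satisfies the hypothesis of Lemma \ref{lem extend} at every point of $B$. By Step 1, $G[f]=H(\xi+t\nabla_HN)$. Lemma \ref{lem test}(ii) shows that
\[
g_t=t^{-1}\big(H(\xi+t\nabla_HN)-H(\xi)\big)
\]
satisfies $\la\Hs{g_t}v,v\ra\geq0$ in $B$ in the viscosity sense. As $t\to0$, $g_t$ converges uniformly to the smooth function $X_\zeta N$. Thus $X_{v(q)}^2X_\zeta N(q)\geq0$, which contradicts \eqref{key} and \eqref{choice}.

Hence $\nabla H=0$ almost everywhere. Being Lipschitz, $H$ is constant.
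\end{proof}

\subsection{The mean curvature operator and normalized Laplacians}

The concavity assumption in \cite{LMZ,LZ} excludes these operators. We close by showing that the conclusion itself fails for them.

\begin{example}\label{ex mcf}
Let $1\leq\gamma<\infty$ with $\gamma\neq2$, and let
\[
G(\xi,A)=\tr A+(\gamma-2)\frac{\la A\xi,\xi\ra}{|\xi|^2}\qquad(\xi\neq0).
\]
This is the normalized horizontal $\gamma$-Laplacian. For $\gamma=1$, the equation $u_t=G[u]$ is the level set equation of horizontal mean curvature flow. Take the convex, coercive, rotationally symmetric function $f$ in \eqref{fab}, with $a=2b$ and $R=3$. By \eqref{fab jets}, for $0<x<3$,
\[
G[f](x,0,0)=\Big(x+\frac bx\Big)\Big(1+(\gamma-2)\frac{x^2}{1+x^2}\Big)\ \longrightarrow\ (\gamma-1)x-(\gamma-2)\frac{x}{1+x^2}\quad\text{as }b\to0 .
\]
The second derivative of the limit changes sign at $x=\sqrt3$. Fix $b$ so small that $G[f]$ is not convex on this segment.

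Let $u$ be any continuous viscosity solution of $u_t=G[u]$ with $u(\cdot,0)=f$. Take $B'$, $B$, $\omega$ and $c$ as in the proof of Lemma \ref{lem test}, near a point of the segment. Choose $B$ and $c$ so small that $\nabla_H(f\pm c\omega)\neq0$ in $\ol B$. Let $M>\max_{\ol B}G[f+c\omega]$. For small $t_0$, the function $u-f-c\omega-Mt$ is nonpositive on the parabolic boundary of $B\times(0,t_0)$. By the equation, it is nonpositive inside as well. Together with the analogous lower bound, this shows that $(u(\cdot,t)-f)/t\to G[f]$ on the segment as $t\to0$. Since $f$ is affine there, $u(\cdot,t)$ is not h-convex for any sufficiently small $t>0$.
\end{example}

\end{document}
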